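\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\bs}{\backslash}
\newcommand{\Ho}{\mathsf{H}}

\title{Large quotients and amenable actions \\ of groups with positive rank gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A,B$ be finitely generated subgroups of infinite index in a finitely generated LERF group $G$ with positive rank gradient. Shusterman proved that $A$ and some finite index subgroup $B_0$ of $B$ generate a subgroup of infinite index. We show that if $G$ is finitely presented, then $B_0$ can be replaced by its normal closure. In fact, any finitely many such subgroups become finite in a quotient of $G$ that virtually maps onto a nonabelian free group. A $2$-generated example shows that finite presentability cannot be omitted. For all finitely generated $G$, we strengthen Shusterman's theorem by placing $\langle A \cup B_0\rangle$ in a point stabilizer of an infinite transitive amenable action. We also give versions that do not require $G$ to be LERF.
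\end{abstract}

\section{Introduction}

Write $d(G)$ for the least number of generators of a finitely generated group $G$. Its rank gradient, which originates in Lackenby's work \cite{L1}, is
\begin{equation}
\nabla G = \inf_{[G:U]<\infty} \frac{d(U)-1}{[G:U]}.
\end{equation}
The group $G$ is LERF if all its finitely generated subgroups are closed in the profinite topology. It is large if some finite index subgroup maps onto a nonabelian free group. We denote normal closures by $\ncl{\cdot}$.

Let $A,B$ be finitely generated subgroups of infinite index in $G$. For free $G$, Olshanskii \cite[Theorem 1.1]{Ol} found a finite index subgroup $B_0 \leq B$ with $[G:\langle A \cup B_0\rangle]=\infty$. Shusterman \cite[Theorem 1.1]{Sh} proved the same for every finitely generated LERF group with $\nabla G>0$. Our main result allows one to adjoin all the conjugates of $B_0$ at once.

\begin{theorem} \label{MainThm}
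Let $G$ be a finitely presented LERF group with $\nabla G>0$, and let $H_1,\dots,H_n$ be finitely generated subgroups of infinite index. Then $G$ has a normal subgroup $M$ of finite index such that
\begin{equation} \label{QuotEq}
G/\ncl{H_1 \cap M,\dots,H_n \cap M}
\end{equation}
is large. In particular, if $A,B \leq G$ are finitely generated and of infinite index, then $[G:A\ncl{B_0}]=\infty$ for some finite index subgroup $B_0$ of $B$.
\end{theorem}

Thus the product $H_1\cdots H_n$, which differs from $G$ by \cite[Theorem 1.2]{Sh}, even has finite image in an infinite quotient of $G$.

Quotients of this kind were known for cyclic subgroups of a group already assumed to be large \cite{L2,OO}. For quasiconvex subgroups of virtually special hyperbolic groups, such as free groups, they come from Dehn filling; see \cite{W2} and \cite[Theorem A.1]{Ag}. Theorem \ref{MainThm} involves no hyperbolicity, and the largeness of $G$ is part of its conclusion.

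One would like to have Theorem \ref{MainThm} for all finitely generated groups. This fails, already for trivial $A$ and cyclic $B$.

\begin{theorem} \label{CounterThm}
There is a $2$-generated LERF group $G$ with $\nabla G \geq 1/2$ and an infinite cyclic subgroup $B$ of infinite index, such that $\ncl{B_0}$ has finite index in $G$ for every nontrivial $B_0 \leq B$.
\end{theorem}

Nevertheless, the theorem of \cite{Sh} can be strengthened under its original hypotheses.

\begin{theorem} \label{ActionThm}
Let $G$ be a finitely generated LERF group with $\nabla G>0$, and let $A$ be a finitely generated subgroup of infinite index. There are a transitive right action of $G$ on an infinite set $X$, in which $A$ fixes a point, and nonempty finite sets $X_k \subseteq X$ such that for every finitely generated subgroup $H$ of infinite index:
\begin{itemize}
\item all the orbits of $H$ are finite;
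\item $\sup_{h \in H} |X_kh \,\triangle\, X_k|/|X_k| \to 0$ as $k \to \infty$.
\end{itemize}
\end{theorem}

The first property recovers \cite[Theorem 1.1]{Sh}, and the second is new. Applied to cyclic subgroups, it shows that $(X_k)$ is a F\o lner sequence. So $\langle A \cup B_0\rangle$ can be placed in a co-amenable subgroup of infinite index, and the action in \cite[Theorem 1.3]{Sh} can be chosen amenable.

Our proofs use LERF and $\nabla G>0$ only through one inequality, introduced in Section \ref{ThinSec}. That inequality also holds when the profinite completion $\widehat G$ has positive rank gradient (defined with open subgroups and topological generators). This gives an exact criterion, in which $G$ need not be LERF.

\begin{theorem} \label{BettiThm}
Let $G$ be a finitely presented group with $\nabla \widehat G>0$, for instance a finitely presented residually finite group with positive first $\ell^2$-Betti number $b_1^{(2)}(G)$. Finitely generated subgroups $H_1,\dots,H_n$ have finite images in a common large quotient of $G$ if and only if their closures in $\widehat G$ all have infinite index.
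\end{theorem}

For trivial $H_i$ and virtually residually-$p$ groups with $b_1^{(2)}(G)>0$, this is due to Lackenby \cite[Theorem 1.6]{L3}. We do not know whether $\nabla G>0$ would suffice when $G$ is residually finite.

Finite presentability is needed only relative to finitely many subgroups (Theorem \ref{LargeThm}). Consequently, our large quotients exist in the following cases.
\begin{enumerate}
\item Nonabelian limit groups, for all finitely generated subgroups of infinite index.
\item Free products of two infinite finitely generated LERF groups, finitely presented or not, for the same subgroups.
\item All groups of deficiency at least $2$, for finitely generated subgroups whose closures have infinite index.
\end{enumerate}

\section{Thin subgroups} \label{ThinSec}

Throughout, $G$ is finitely generated, and $\leq_f$, $\lhd_f$ indicate finite index. We use Schreier's inequality $d(V)-1 \leq (d(U)-1)[U:V]$, for abstract and for profinite groups, without further reference.

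The \textbf{proindex} \cite{Co} of a subgroup $H \leq G$ is
\[
\pi(H) = \sup_{N \lhd_f G} [G:HN].
\]
It equals the index of the closure of $H$ in $\widehat G$. Call $H$ \textbf{thin} if it is finitely generated and $\pi(H)=\infty$. In a LERF group, the thin subgroups are exactly the finitely generated subgroups of infinite index. Thinness is invariant under conjugation. If $H_0 \leq_f H$, then $H$ is thin if and only if $H_0$ is, because $[HN:H_0N] \leq [H:H_0]$.

Define
\begin{equation}
\rho(G) = \inf_H \frac{d(H)}{\pi(H)},
\end{equation}
where $H$ runs over the finitely generated subgroups of finite proindex. If $H \leq U \leq_f G$, then $\pi(H) \geq [G:U]$, and so
\begin{equation} \label{ThinEq}
d(H)<\rho(G)[G:U] \quad \Longrightarrow \quad H \text{ is thin}.
\end{equation}
Our working hypothesis will be $\rho(G)>0$.

\begin{proposition} \label{RhoProp}
We always have $\rho(G) \geq \nabla\widehat G$. If $G$ is LERF, then $\rho(G) \geq \nabla G$. If $G$ is infinite, finitely presented and residually finite, then $\nabla\widehat G \geq b_1^{(2)}(G)$.
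\end{proposition}

\begin{proof}
Let $H$ be finitely generated with $\pi(H)<\infty$. Its closure in $\widehat G$ is open of index $\pi(H)$, and is topologically generated by $d(H)$ elements. If $G$ is LERF, then $H$ itself has index $\pi(H)$. This proves the first two claims.

For the third, let $U \leq_f G$, and take a descending chain of subgroups $N_j \lhd_f G$ inside $U$ with trivial intersection. Then
\[
\frac{d(\widehat U)-1}{[G:U]} \geq \frac{d(\widehat{N_j})-1}{[G:N_j]} \geq \frac{b_1(N_j)-1}{[G:N_j]},
\]
and the right side tends to $b_1^{(2)}(G)$ by L\"uck's approximation theorem \cite{Lu}.
\end{proof}

The next lemma, needed only in Section \ref{ActionSec}, is Shusterman's theorem in this language. The proof is his \cite[Section 3]{Sh}.

\begin{lemma} \label{JoinLem}
Suppose that $\rho(G)>0$, and let $A,B$ be thin. Then $\langle A \cup B_0\rangle$ is thin for some $B_0 \leq_f B$.
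\end{lemma}

\begin{proof}
Put $r=d(A)+d(B)+1$. Choose $U \geq A$ and $V \geq B$ of finite index greater than $r/\rho(G)$. The subgroup $C$ generated by $A \cap V$ and $B \cap U$ lies in $U \cap V$, and
\[
d(C) \leq d(A)[U:U \cap V]+d(B)[V:U \cap V]<\rho(G)[G:U \cap V].
\]
Hence $C$ is thin. Since $AB$ is covered by finitely many sets $xCy$, there is $N \lhd_f G$ for which the image of $AB$ in $G/N$ has fewer than $\rho(G)[G:N]/r$ elements. Let $B_0=B \cap AN$. Its index in $B$ is the number of right cosets of $AN$ in $ANB$, which is less than $\rho(G)[G:AN]/r$. Therefore
\[
d(\langle A \cup B_0\rangle) \leq r[B:B_0]<\rho(G)[G:AN],
\]
and \eqref{ThinEq} applies to $\langle A \cup B_0\rangle \leq AN$.
\end{proof}

\section{Cuts} \label{CutSec}

Assume that $\rho(G)>0$, and fix thin subgroups $H_1,\dots,H_n$, where $n \geq 1$. Choose finite generating sets $S_0$ of $G$ and $S_i$ of $H_i$. Let $\Gamma$ be the oriented graph with vertex set $G \times \{0,\dots,n\}$ and edges
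\[
(g,i) \to (gs,i) \quad (0 \leq i \leq n,\ s \in S_i), \qquad (g,0) \to (g,i) \quad (1 \leq i \leq n).
\]
The edges $(g,i) \to (gs,i)$ with $i \geq 1$ are called \textbf{protected}. The graph $\Gamma$ is connected, and $G$ acts freely on it from the left. Let $D$ be the number of orbits of edges, so that at most $D$ edges start at any vertex.

Let $\Delta$ be a subgraph invariant under some $N \lhd_f G$. For a component $C$ of $\Delta$, write $N_C$ for its stabilizer in $N$. The graphs $N_C \bs C$ are the components of the finite graph $N \bs \Delta$. We call $C$ thin if $N_C$ is thin. This does not depend on the choice of $N$.

\begin{lemma} \label{CompLem}
Let $\Delta$ and $N$ be as above.
\begin{enumerate}
\item If $N_C \bs C$ has fewer than $\rho(G)[G:N]$ edges, then $C$ is thin.
\item Suppose that all components of $\Delta$ are thin, and let $\delta>0$. Then there is $M \lhd_f G$ inside $N$ such that each component of $M \bs \Delta$ has at most $\delta[G:M]$ vertices.
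\end{enumerate}
\end{lemma}

\begin{proof}
The group $N_C$ is a quotient of $\pi_1(N_C \bs C)$, so $d(N_C)$ is at most the number of edges of $N_C \bs C$. The first claim now follows from \eqref{ThinEq}.

If $M \lhd_f G$ lies in $N$, then $M_C \bs C$ covers $N_C \bs C$ with degree $[N_C:N_C \cap M]=[N_CM:M]$. So its number of vertices is at most
\[
(n+1)[G:N]\cdot\frac{[G:M]}{[G:N_CM]}.
\]
The subgroups $N_C$ are thin and fall into finitely many conjugacy classes. We can therefore choose $M$ with $[G:N_CM] \geq (n+1)[G:N]/\delta$ for all $C$.
\end{proof}

A \textbf{cut} is a set $E$ of unprotected edges, invariant under some $N \lhd_f G$, such that every component of $\Gamma-E$ is thin. Here $\Gamma-E$ keeps all the vertices. The \textbf{density} of $E$ is
\[
\|E\|=\frac{|N \bs E|}{[G:N]},
\]
which is again independent of $N$.

We improve a cut by alternating the two parts of Lemma \ref{CompLem}. First we make the components small in a finite cover, and then we merge some of them. This was suggested by the iterative construction of Hutchcroft and Pete \cite{HP} for Kazhdan groups.

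\begin{proposition} \label{CutProp}
There are cuts of arbitrarily small density.
\end{proposition}

\begin{proof}
The set of all unprotected edges is a cut, because the stabilizers in $G$ of the remaining components are trivial or conjugate to some $H_i$. Set
\begin{equation} \label{ConstEq}
\delta=\frac{\rho(G)}{4D}, \qquad m=\frac{n+1}{\delta}+1.
\end{equation}
It suffices to find, for every cut $E$, a cut $E'$ with
\begin{equation} \label{DropEq}
\|E'\| \leq (1-m^{-2})\|E\|.
\end{equation}

Apply Lemma \ref{CompLem}(2) to $\Gamma-E$, and let $k$ be the index in $G$ of the resulting subgroup $M$. Gather the components of $M \bs (\Gamma-E)$ into blocks, closing a block as soon as it has at least $\delta k$ vertices. Every block then has fewer than $2\delta k$ vertices. As there are $(n+1)k$ vertices in all, there are at most $m$ blocks.

Hence there are blocks $P,Q$, possibly equal, such that at least $m^{-2}|M \bs E|$ edges of $M \bs E$ go from $P$ to $Q$. Remove the preimages of these edges from $E$, and call the result $E'$. Then \eqref{DropEq} holds.

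The vertices of a component of $M \bs (\Gamma-E')$ lie in a single block or in $P \cup Q$. Such a component therefore has fewer than
\[
4\delta kD \stackrel{\eqref{ConstEq}}{=} \rho(G)[G:M]
\]
edges. By Lemma \ref{CompLem}(1), $E'$ is a cut.
\end{proof}

\section{Large quotients}

We say that $G$ is \textbf{finitely presented relative to} $H_1,\dots,H_n$ if, for some finite generating set $S_0$ of $G$, the kernel of the natural map
\[
F(S_0)*H_1*\dots*H_n \to G
\]
is the normal closure of a finite set. For $n=0$ this is ordinary finite presentability. The property persists when a finitely generated subgroup is added to the list: one adds relations expressing its generators in terms of $S_0$.

Splittings were obtained from sets with small boundary by Lackenby \cite{L1}, and from partitions by Ab\'ert and T\'oth \cite{AT}. The protected edges let us also make prescribed subgroups fix vertices.

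\begin{lemma} \label{TreeLem}
Suppose that $\rho(G)>0$ and that $G$ is finitely presented relative to thin subgroups $H_1,\dots,H_n$, where $n \geq 1$. Then some $N \lhd_f G$ acts on an oriented tree $T$, with finite quotient and thin vertex stabilizers, so that each of the subgroups $gH_ig^{-1} \cap N$, for $g \in G$, fixes a vertex.
\end{lemma}

\begin{proof}
Build $\Gamma$ as in Section \ref{CutSec}, with $S_0$ taken from the relative presentation. Its fundamental group is the kernel of
\[
\pi_1(G \bs \Gamma)=F(S_0)*F(S_1)*\dots*F(S_n) \to G.
\]
This kernel is normally generated by the relations of the $H_i$ and finitely many other elements. So there is $\ell$ such that the integral homology group $\Ho_1(\Gamma)$ is generated by closed paths which either consist of protected edges or have length at most $\ell$.

Let $E$ be a cut, invariant under $N \lhd_f G$, and put $Y=\Gamma-E$. Let $Z$ be the subgraph formed by the edges of $E$ and all closed paths of length at most $\ell$ that traverse an edge of $E$. Since $\Gamma$ has bounded degree, $N \bs Z$ has at most $c\|E\|[G:N]$ edges, where $c$ depends only on $\Gamma$ and $\ell$. By Proposition \ref{CutProp} we may choose $E$ with $c\|E\|<\rho(G)$. The components of $Z$ are then thin by Lemma \ref{CompLem}(1), and those of $Y$ are thin because $E$ is a cut.

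Define a graph $T$ whose vertices are the components of $Y$ and the components of $Z$. Its edges are the components of $Y \cap Z$, each going from the component of $Y$ containing it to the component of $Z$ containing it. We have $\Gamma=Y \cup Z$, and each of our generators of $\Ho_1(\Gamma)$ lies in $Y$ or in $Z$. So the Mayer--Vietoris sequence gives an exact sequence
\[
0 \to \Ho_0(Y \cap Z) \to \Ho_0(Y) \oplus \Ho_0(Z) \to \mathbb{Z} \to 0.
\]
This is the augmented chain complex of $T$, and hence $T$ is a tree.

The group $N$ acts on $T$ with finite quotient and thin vertex stabilizers. Since $E$ contains no protected edge, $gH_i \times \{i\}$ lies in one component of $Y$. That component is fixed by $gH_ig^{-1} \cap N$.
\end{proof}

Passing from a splitting to a free quotient by means of separability goes back to Lubotzky \cite{Lub}; compare also \cite[Theorem 7.3]{Bu}. We use the following fact \cite[I.5.4]{Se}. If a group $M$ acts on an oriented tree $T$, then
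\begin{equation} \label{SerreEq}
M/\langle M_v : v \text{ a vertex of } T\rangle \cong \pi_1(M \bs T).
\end{equation}

\begin{lemma} \label{FreeLem}
Suppose that $\rho(G)>0$, and that $N \lhd_f G$ acts on an oriented tree $T$ with finite quotient and thin vertex stabilizers. Then $\pi_1(M \bs T)$ has rank at least $2$ for some $M \lhd_f G$ contained in $N$.
\end{lemma}

\begin{proof}
Assume that all these ranks are at most $1$. The stabilizers $N_v$ are thin and fall into finitely many conjugacy classes, so there is $W \lhd_f G$ inside $N$ with $N_vW \neq N$ for all $v$. The finite group $N/W$ thus acts on the oriented graph $W \bs T$ without a fixed vertex, and this graph cannot be a tree. By \eqref{SerreEq}, there is an epimorphism $\varphi \colon W \to \mathbb{Z}$ whose kernel is generated by the stabilizers $W_v$.

Let $v_1,\dots,v_r$ represent the $W$-orbits of vertices, and let $L \leq \ker\varphi$ be generated by $W_{v_1},\dots,W_{v_r}$. Then $L$ is finitely generated. We claim that for every $M \lhd_f G$ inside $W$,
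\begin{equation} \label{DenseEq}
\ker\varphi \leq LM.
\end{equation}
The one-dimensional space $\Ho_1(W \bs T;\mathbb{Q})$ is the space of $W/M$-coinvariants of $\Ho_1(M \bs T;\mathbb{Q})$. By our assumption, the latter is therefore one-dimensional, with trivial action. So $M \bs T$ is a cycle with trees attached, and $W$ acts on this cycle by rotations. Each $W_v$ fixes the vertex of the cycle nearest to the image of $v$, and hence fixes the cycle pointwise. The same is then true of $\ker\varphi$. The cycle is $W$-invariant, so it contains the image of some $v_j$. Thus $\ker\varphi \leq W_{v_j}M$, which proves \eqref{DenseEq}.

Take $t \in W$ with $\varphi(t)=1$ and an integer $k>(d(L)+1)/\rho(G)$. Put
\[
L'=\langle L \cup \{t^k\}\rangle \leq U=\varphi^{-1}(k\mathbb{Z}).
\]
As $[G:U] \geq k$, \eqref{ThinEq} shows that $L'$ is thin. But \eqref{DenseEq} gives $U \leq L'M$ for all $M$ as above, so $\pi(L') \leq [G:U]$. This is a contradiction.
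\end{proof}

We can now prove the general form of Theorem \ref{MainThm}.

\begin{theorem} \label{LargeThm}
Let $G$ be a finitely generated group with $\rho(G)>0$, finitely presented relative to a finite, possibly empty, list of thin subgroups. Let $H_1,\dots,H_n$ be thin, where $n \geq 1$. Then there is $M \lhd_f G$ such that $M/K$ maps onto a nonabelian free group, where $K$ is the normal closure in $G$ of $\bigcup_i (H_i \cap M)$.
\end{theorem}

\begin{proof}
Adding subgroups to the list $H_1,\dots,H_n$ only strengthens the conclusion, so we may assume that $G$ is finitely presented relative to this list. Take $N,T$ from Lemma \ref{TreeLem} and $M$ from Lemma \ref{FreeLem}. The group $K$ is generated by the subgroups
\[
g(H_i \cap M)g^{-1}=gH_ig^{-1} \cap M, \qquad g \in G,\ 1 \leq i \leq n,
\]
and each of them fixes a vertex of $T$. By \eqref{SerreEq}, $M/K$ maps onto the nonabelian free group $\pi_1(M \bs T)$.
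\end{proof}

\begin{proof}[Proof of Theorems \ref{MainThm} and \ref{BettiThm}]
In both settings $\rho(G)>0$ by Proposition \ref{RhoProp}. If the $H_i$ are thin, Theorem \ref{LargeThm} gives a large quotient \eqref{QuotEq}, and the $H_i$ have finite images in it.

For the last assertion of Theorem \ref{MainThm}, take $H_1=A$, $H_2=B$ and $B_0=B \cap M$. Then $A\ncl{B_0} \leq AK$, and $AK/K$ is a finite subgroup of the infinite group $G/K$.

For the converse in Theorem \ref{BettiThm}, note that a large group has finite quotients of unbounded order. If $H_i$ has finite image in a large quotient of $G$, its images in these finite quotients have bounded order. Hence $\pi(H_i)=\infty$.
\end{proof}

\section{Actions} \label{ActionSec}

In this section $G$ is any finitely generated group with $\rho(G)>0$. A sparse cut need no longer produce a tree, but it does produce almost invariant sets.

\begin{lemma} \label{FolnerLem}
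Let $H_1,\dots,H_n$ be thin, where $n \geq 1$, and let $\epsilon>0$. There is a thin subgroup $L$ with the following property. For every $R \leq G$ with $[L:L \cap R]<\infty$, some nonempty finite $\Phi \subseteq R \bs G$ satisfies $|\Phi h \,\triangle\, \Phi|<\epsilon|\Phi|$ for all $h \in H_1 \cup \dots \cup H_n$.
\end{lemma}

\begin{proof}
By Proposition \ref{CutProp}, there is a cut $E$ with $\|E\|<\epsilon/4$, invariant under some $N \lhd_f G$. Together, the components of $N \bs (\Gamma-E)$ contain $[G:N]$ vertices of the form $(Ng,0)$, and fewer than $\epsilon[G:N]/2$ ends of edges of $N \bs E$. So in some component $N_C \bs C$, the number of these ends is less than $\epsilon/2$ times the number of these vertices.

Put $L=N_C$ and $C_i=\{g \in G:(g,i) \in C\}$. The subgroup $L$ is thin, each $C_i$ is a finite union of right cosets of $L$, and $C_iH_i=C_i$ for $i \geq 1$. If $g \in C_0 \,\triangle\, C_i$, then the edge $(g,0) \to (g,i)$ has exactly one end in $C$, so it belongs to $E$. It follows that
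\begin{equation} \label{BoundaryEq}
\sum_{i=1}^n |L \bs (C_0 \,\triangle\, C_i)|<\frac{\epsilon}{2}\,|L \bs C_0|.
\end{equation}

Given $R$, set $L_0=L \cap R$. Replacing $L$ by $L_0$ multiplies both sides of \eqref{BoundaryEq} by $[L:L_0]$. For $x \in R \bs G$, let $f_i(x)$ be the number of elements of $L_0 \bs C_i$ that map to $x$. These functions are finitely supported, $f_i$ is $H_i$-invariant for $i \geq 1$, and
\[
\sum_{i=1}^n \|f_0-f_i\|_1<\frac{\epsilon}{2}\|f_0\|_1.
\]
For integers $j \geq 1$, put $\Phi_{i,j}=\{x:f_i(x) \geq j\}$. Then
\[
\|f_0-f_i\|_1=\sum_j |\Phi_{0,j} \,\triangle\, \Phi_{i,j}|, \qquad \|f_0\|_1=\sum_j |\Phi_{0,j}|.
\]
Hence there is $j$ for which $\Phi=\Phi_{0,j}$ satisfies $\sum_i |\Phi \,\triangle\, \Phi_{i,j}|<\epsilon|\Phi|/2$. In particular, $\Phi$ is nonempty. For $h \in H_i$ we have $\Phi_{i,j}h=\Phi_{i,j}$, and so $|\Phi h \,\triangle\, \Phi| \leq 2|\Phi \,\triangle\, \Phi_{i,j}|<\epsilon|\Phi|$.
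\end{proof}

\begin{proof}[Proof of Theorem \ref{ActionThm}]
We prove the statement for every $G$ with $\rho(G)>0$, with thin subgroups in place of finitely generated subgroups of infinite index. By Proposition \ref{RhoProp}, this suffices. As in \cite[Corollary 4.1]{Ol}, the point stabilizer will be an ascending union.

Enumerate the thin subgroups as $H_1,H_2,\dots$, and let $L_k$ be the subgroup given by Lemma \ref{FolnerLem} for $H_1,\dots,H_k$ and $\epsilon=1/k$. Set $A_0=A$. Two applications of Lemma \ref{JoinLem} give a thin subgroup $A_k$ containing $A_{k-1}$ and finite index subgroups of both $H_k$ and $L_k$.

Let $R=\bigcup_k A_k$ and $X=R \bs G$. If $R$ had finite index, it would be finitely generated and hence equal to some $A_k$, which is impossible. So $X$ is infinite, and $A$ fixes the point $R$. For thin $H$, the orbit of $Rg$ has size $[gHg^{-1}:gHg^{-1} \cap R]$, which is finite since $gHg^{-1}$ occurs in our list. Finally, let $X_k \subseteq X$ be the set $\Phi$ that Lemma \ref{FolnerLem} provides for $L_k$ and $R$.
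\end{proof}

\section{Counterexamples}

We first observe that, outside LERF groups, infinite index cannot take the place of thinness, even in \cite[Theorem 1.1]{Sh}. The example uses the fibre product of Platonov and Tavgen \cite{PT}.

\begin{proposition}
There are a finitely presented residually finite group $G$ with $\nabla G \geq \nabla\widehat G \geq 1$ and finitely generated subgroups $A,B$ of infinite index such that $\langle A \cup B_0\rangle=G$ for all $B_0 \leq_f B$.
\end{proposition}

\begin{proof}
Let $F$ be free of finite rank, and let $F/R$ be an infinite finitely presented group without nontrivial finite quotients, such as Higman's group. Put $B=F \times F$ and $P=\{(x,y) \in B:xR=yR\}$. The subgroup $P$ has infinite index in $B$. It is generated by the diagonal and the finitely many pairs $(r,1)$ with $r$ a defining relator. Since $P \geq R \times R$, no proper finite index subgroup of $B$ contains $P$.

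Take $G=B*\mathbb{Z}$ and $A=P*\mathbb{Z}$. The retractions onto the two free factors show that $A$ and $B$ have infinite index, and $\langle A \cup B_0\rangle=G$ because $\langle P \cup B_0\rangle=B$. The group $G$ is residually finite, and $b_1^{(2)}(G) \geq 1$ as it is a free product of two infinite groups. Now apply Proposition \ref{RhoProp}.
\end{proof}

We turn to Theorem \ref{CounterThm}. Positive rank gradient is maintained by imposing only high powers as relators, as in \cite{Os,SP}. Related constructions with few normal subgroups appear in \cite{OT,KS}. Here we must also make the group LERF and keep an element of infinite order.

Let $F$ be free on $a,b$. A finite or infinite sequence $(u_i,m_i)_{i \geq 1}$ is \textbf{admissible} if the following conditions hold.
\begin{enumerate}
\item Each $u_i$ has the form $a^{e_1}b^{k_1}\cdots a^{e_s}b^{k_s}$ with $s \geq 2$, $e_t=\pm1$ and $k_t>0$. No value of an exponent $k_t$ occurs twice in the whole sequence.
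\item The $m_i$ are distinct primes, and $m_i \geq 2^{i+2}|u_i|$.
\end{enumerate}
The group of the sequence is $\langle a,b \mid u_1^{m_1},u_2^{m_2},\dots\rangle$. By an $i$-relator we mean a cyclic shift of $u_i^{\pm m_i}$.

A subword $a^{\pm1}b^ka^{\pm1}$ of an $i$-relator determines $i$, the sign of the power of $u_i$, and its own position modulo $|u_i|$. So a piece of an $i$-relator contains at most one letter $a^{\pm1}$, and is shorter than $u_i$. The presentation therefore satisfies $C'(1/6)$. By Greendlinger's lemma \cite[V.4]{LS}, a nonempty reduced word representing $1$ contains more than half of a relator. It follows that $b$ has infinite order and that each $u_i$ is nontrivial.

We need two further facts about finite $C'(1/6)$ presentations.
\begin{itemize}
\item[(F1)] The group is hyperbolic and acts properly and cocompactly on a CAT(0) cube complex \cite{W1}. Its quasiconvex subgroups are therefore closed in the profinite topology \cite[Corollary 1.2]{Ag}.
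\item[(F2)] Let $\omega,\gamma$ be reduced words, neither containing a subword obtained from a relator by deleting at most three consecutive pieces at its end. In a reduced van Kampen diagram with boundary $\omega\gamma^{-1}$, every $2$-cell meets both $\omega$ and $\gamma$ \cite[Section 9]{MW}.
\end{itemize}
The quasiconvexity argument below is the weighted perimeter method of McCammond and Wise \cite{MW}.

\begin{lemma} \label{StageLem}
The group $P$ of a finite admissible sequence is LERF, and $\nabla P \geq 1/2$.
\end{lemma}

\begin{proof}
By (F1), the first claim follows once we show that every finitely generated $H \leq P$ is quasiconvex. Let $\Sigma$ be the Schreier graph of $H \bs P$. An orbit of $\langle u_i\rangle$ on its vertices has size $q \in \{1,m_i\}$ and determines a closed path labelled $u_i^q$. We call this path an $i$-circuit, taking one for each orbit. Together, the $i$-circuits pass through any given edge at most $|u_i|$ times, at most once for each position in $u_i$. Give each of these passages the weight $2^{-i}/|u_i|$. The total weight of all passages through one edge is then less than $1$.

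The perimeter of a finite subgraph $Y$ is the total weight of the passages through edges of $Y$ by circuits not contained in $Y$. Consider the finite connected subgraphs that contain the base vertex and whose closed paths at that vertex represent all of $H$. Perimeters are nonnegative rationals with a common denominator, so one such subgraph $Y$ has minimal perimeter.

Call a word \emph{long} if it is a subword of an $i$-relator and has length at least $(m_i-3)|u_i|$. We claim that if a path in $Y$ has a long label, then the $i$-circuit along which it runs lies in $Y$. This is clear if $q=1$. Suppose that $q=m_i$ and that the circuit is not in $Y$, and add it to $Y$. There are at most $3|u_i|$ new edges, and they contribute at most $3|u_i|$ to the perimeter. The passages along our path cease to contribute, and their weight is at least
\[
2^{-i}(m_i-3)>3|u_i|.
\]
This contradicts minimality and proves the claim.

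Let $\gamma$ be a geodesic word for some $h \in H$. Let $\omega$ be a shortest word that represents $h$ and labels a closed path in $Y$ at the base vertex. Both words are reduced. Neither has a long subword, since that could be replaced by the shorter complementary part of the relator; for $\omega$ this uses the claim. So (F2) applies to a reduced diagram for $\omega\gamma^{-1}$. An edge of $\gamma$ that lies on no $2$-cell is traversed twice by the boundary, and as $\gamma$ is geodesic, it lies on $\omega$. Hence, in the Cayley graph, $\gamma$ stays within $\max_i m_i|u_i|$ of $\omega$. In turn, $\omega$ stays within the diameter of $Y$ of $H$. Thus $H$ is quasiconvex, and $P$ is LERF.

Now let $U \leq_f P$. Since $P$ is residually finite, there is $W \lhd_f P$ inside $U$ that contains no $u_i$. Each $u_i$ has order $m_i$ modulo $W$. With $k=[P:W]$, the Reidemeister--Schreier method presents $W$ on $k+1$ generators, with one relator for each $i$ and each orbit of $\langle u_i\rangle$ on $P/W$. The number of relators is $\sum_i k/m_i \leq k/2$. Abelianizing gives $d(W) \geq k/2+1$, and so
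\[
\frac{d(U)-1}{[P:U]} \geq \frac{d(W)-1}{k} \geq \frac12. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{CounterThm}]
Enumerate as $(J_j,g_j)_{j \geq 1}$ the pairs consisting of a finitely generated subgroup of $F$ and an element of $F$. We build an admissible sequence in steps, appending finitely many terms at each step. Let $R_j \lhd F$ be the normal closure of the relators chosen in the first $j$ steps. Starting from $R_0=1$ and $N_0=F$, we also choose $N_j \lhd_f F$ with
\begin{equation} \label{NestEq}
R_{j-1} \leq R_j \leq N_j \leq N_{j-1}.
\end{equation}

At step $j$, take a positive multiple $k$ of $j$ with $b^k \in N_{j-1}$. For each $x$ in a finite generating set of $N_{j-1}$, append two terms $(u,m)$ and $(u',m')$ with
\[
u \equiv u' \equiv x \pmod{\ncl{b^k}}.
\]
To do so admissibly, write $x=a^{e_1}b^{k_1}\cdots a^{e_s}b^{k_s}$ with $e_t=\pm1$ and $k_t \in \mathbb{Z}$, beginning the expression with $ab^0a^{-1}$. Add multiples of $k$ to the $k_t$ to make them positive, distinct and previously unused. Then choose a new, sufficiently large prime.

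We have $u,u' \in N_{j-1}$, so $R_j \leq N_{j-1}$. Modulo $R_j\ncl{b^j}$ we have $x^m=x^{m'}=1$, and $m,m'$ are coprime. Therefore
\begin{equation} \label{CollapseEq}
N_{j-1} \leq R_j\ncl{b^j}.
\end{equation}
If $g_j \in J_jR_j$, set $N_j=N_{j-1}$. Otherwise, since $F/R_j$ is LERF by Lemma \ref{StageLem}, we can choose $N_j$ satisfying \eqref{NestEq} with $g_j \notin J_jN_j$.

Let $R=\bigcup_j R_j$ and $G=F/R$. By \eqref{NestEq}, $R \leq N_j$ for every $j$. If $g_j \notin J_jR$, then $g_j \notin J_jN_j$ by construction. So $G$ is LERF.

Suppose that $R \leq U \leq_f F$. Choose $J \leq U$ generated by $d(U/R)$ elements with $JR=U$. As $U$ is finitely generated, $U=JR_j$ for some $j$. Lemma \ref{StageLem} gives
\[
d(U/R)-1 \geq d(U/R_j)-1 \geq \tfrac12[F:U],
\]
and so $\nabla G \geq 1/2$.

The group $G$ is the group of an admissible sequence, so $B=\langle b\rangle$ is infinite. It has infinite index because $\nabla G>0$. Every nontrivial subgroup of $B$ is $\langle b^j\rangle$ for some $j \geq 1$, and its normal closure has finite index by \eqref{CollapseEq}.
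\end{proof}

\end{document}
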